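\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

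\title{Functorial embedded desingularization of locally toric schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong form of Hironaka's embedded desingularization theorem
for noetherian schemes with toric singularities, normal or not, in any
characteristic, including mixed characteristic.

No torus action or toroidal structure is given, and the local toric charts
need not be compatible. The centers are regular, normally flat and have
normal crossings with the boundary. They do not depend on the embedding and
they commute with all regular morphisms.
\end{abstract}

\section*{Introduction}

A singularity can be toric in many ways. In characteristic $p$ the surface
$u^p=v^pz$ has the automorphisms $(u,v,z)\mapsto(u+sv,v,z+s^p)$, which move
the fixed point of the torus along the singular line. A center chosen from
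one system of binomial equations may therefore have no meaning in another.
This is the obstacle to resolving varieties that are only locally toric, and
to resolving toric varieties compatibly with all their automorphisms.

We remove this obstacle. Let $X$ be a closed subscheme of a regular
noetherian scheme $W$ with a simple normal crossing boundary $E$, and suppose
that $(X,E|_X)$ is toric locally in the smooth topology.
Theorem~\ref{ThEmb} gives a sequence of blowing-ups after which $X$ is
regular and transversal to the boundary. Each center is regular and has
normal crossings with the boundary. It lies in the strict transform of $X$,
which is normally flat along it, and it contains no point that is already
resolved. The centers depend only on $(X,E|_X)$ and commute with regular
morphisms. For toric varieties they are the same in every characteristic.
\medskip

Our starting point is the theorem of Blanco and Encinas
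\cite[Theorem 6.4]{BE}. It resolves an equivariant embedding in a regular
toric variety over a perfect field by combinatorial blowing-ups. See
\cite{GT,Bl,AS} for other constructions with a toric ambient space.

Bierstone and Milman \cite{BM} obtain smooth normally flat centers over a
perfect field, for toric varieties and for varieties whose binomial charts
are related by global divisors. Their introduction states that their general
algorithm can be adapted to varieties that are merely locally toric. We know
of no published proof, and W{\l}odarczyk \cite{W2} shows that maximal contact
fails for this class. He constructs a functorial resolution of \'etale locally
binomial varieties over any field \cite[Theorem 7.17.1]{W2}. It is not
embedded, and it uses normalization and normalized blowing-ups of valuative
centers.

In mixed characteristic, log regular schemes are resolved in \cite{Ka,Ni,IT}.
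Illusie and Temkin \cite{IT} transport a characteristic zero algorithm to
fans and show, following Gabber, that the resulting tower of normalized
blowing-ups is independent of the log structure. General resolution theorems
for varieties in positive characteristic have recently been announced; see
\cite{PS}, and \cite{Ti}, which claims a strong functorial one over perfect
fields. We have neither checked nor used them.
\medskip

The main new point is a combinatorial rule (Section~\ref{SecComb}) that
gives the same centers in any two charts (Section~\ref{SecRes}). Starting from
the components of the locus to be removed, it generates a set of valuations
that are monomial in every chart. The characteristic zero algorithm is then
applied to a monomial ideal defined by these valuations.

Several other ingredients are borrowed. Valuations independent of the chart
are central in \cite{W1,W2}. Working at generic points and then extending the
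centers is Temkin's method \cite{T1}, and we treat boundaries in the spirit of
\cite{T2}. Proposition~\ref{PropLat} is a version of the description of Samuel
strata in \cite{BM}. Replacing blowing-ups by additional variables is the Cox
construction, used for resolution in \cite{AS,W3}. The distinction between old
and new divisors is classical.

Sections~\ref{SecChart} and~\ref{SecLat} compute Hilbert--Samuel functions in
toric charts. Section~\ref{SecComb} contains the combinatorial rule.
Section~\ref{SecBasic} attaches combinatorial data to a chart, and
Section~\ref{SecRes} proves that the outcome is independent of the chart. The
main theorems are in Section~\ref{SecEmb}.

\section*{Notation and first definitions}

Schemes are noetherian. Monoids are commutative, cancellative and finitely
generated. We put $[n]=\{1,\dots,n\}$ and write $|\gamma|$ for the sum of the
entries of $\gamma\in\QQ^n$. For $C\subset[n]$, a subscript $C$ on a vector or
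a set of vectors denotes projection to $\QQ^C$.

For a point $\xi$ of a scheme $X$ define $h_\xi\in\ZZ[t]$ by
\[
\sum_{l\ge0}\dim(\mm_\xi^l/\mm_\xi^{l+1})\,t^l
 =h_\xi(t)/(1-t)^{\dim\OO_{X,\xi}} .
\]
This fraction is in lowest terms, and $h_\xi$ is invariant under smooth
morphisms. We order power series lexicographically, starting from the constant
term. Then $h_\xi\ge1$, with equality exactly at regular points. Elements of
$\mm_\xi$ are \emph{independent} if they are linearly independent in
$\mm_\xi/\mm_\xi^2$.

A \emph{boundary} on $X$ is an ordered list $D=(D_1,\dots,D_s)$ of effective
Cartier divisors. A point is \emph{good} if $X$ is regular there and the
equations of the $D_i$ through it are independent. A center $Z\subset X$ is
\emph{admissible} if
\begin{itemize}
\item $Z$ is regular and $X$ is normally flat along $Z$;
\item on each component of $Z$, the $D_i$ not containing it induce a boundary
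for which all points are good.
\end{itemize}
Let $\pi$ be the blowing-up of $Z$, with exceptional divisor $Y$. The
transform of $D$ is $(\pi^*D_1-Y_1,\dots,\pi^*D_s-Y_s,Y)$, where $Y_i$ is the
part of $Y$ over the components of $Z$ contained in $D_i$. A center may be a
Cartier divisor, in which case only the boundary changes.

\section{Toric charts.}\label{SecChart}

For a monoid $P$ put $Y_P=\Spec\ZZ[P]$. A face $F$ of $P$ defines the locally
closed orbit $T_F=\Spec\ZZ[F^\gp]\subset Y_P$. Let $q_F:T_P\to Y_P$ be the
faithfully flat projection $T_P\to T_F$ followed by this inclusion.

\begin{defn}\label{DefChart}
A morphism $\phi:U\to Y_P$ is a \emph{toric chart} if
\begin{itemize}
\item[(T1)] $\OO_U\otimes_{\ZZ[P]}\ZZ[K]\to\OO_U$ is injective for every ideal
$K\subset P$;
\item[(T2)] the fiber product of $\phi$ and $q_F$ is regular for every face $F$.
\end{itemize}
The images in $\OO_U$ of the elements of $P$ are the \emph{monomials}. By (T1)
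they are nonzerodivisors.

A \emph{chart of $X$} is a smooth morphism $U\to X$ together with a toric chart
on $U$. It is a chart of $(X,D)$ if each $D_i$ pulls back to the divisor of a
monomial. The pair $(X,D)$ is \emph{locally toric} if the images of its charts
cover $X$.
\end{defn}

\begin{exmp}\label{ExChart}
(1) If $B$ and $B[P^\gp]$ are regular rings, every regular morphism
$U\to\Spec B[P]$ gives a toric chart. Indeed (T1) follows from flatness, and the
scheme in (T2) has a regular morphism to $\Spec B[P^\gp]$.

So a variety over any field that is \'etale locally isomorphic to toric
varieties, normal or not, is locally toric. Over an algebraically closed field
it suffices to check this on the complete local rings at closed points
\cite[Corollary 2.6]{Ar}. If $X\subset W$ is a toric embedding as in \cite{BE}
and $E$ is any list of invariant prime divisors of $W$, then $(X,E|_X)$ is
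locally toric.

(2) Schemes that admit a log regular structure in Kato's sense are locally
toric; (T1) is the Tor criterion of \cite[\S6]{Ka}. In particular, part of a
regular system of parameters at a point of a regular scheme defines a toric
chart near that point, with $P=\NN^n$, provided that the corresponding divisors
have normal crossings there and at all nearby points.
\end{exmp}

\begin{lem}\label{LemStable}
Let $U\to Y_P$ be a toric chart and $P\subset P'\subset P^\gp$. Then
$U\times_{Y_P}Y_{P'}\to Y_{P'}$ is a toric chart. The blowing-up of an ideal
generated by monomials is the base change of the corresponding blowing-up of
$Y_P$.
\end{lem}

\begin{proof}
We may take $U=\Spec A$. Tensor products are over $\ZZ[P]$. For an ideal
$K\subset P$ the map $A\otimes\ZZ[K]\to A\otimes\ZZ[P^\gp]$ is injective by (T1).
An ideal $K'$ of $P'$ is a filtered union of translates of ideals of $P$, so the
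same holds for $K'$. This gives (T1) for $P'$. For a face $F'$ of $P'$, the
composition of $q_{F'}$ with $Y_{P'}\to Y_P$ is $q_{F'\cap P}$, which gives (T2).
Finally, (T1) for the powers of $K$ says that its Rees algebra commutes with
base change to $A$.
\end{proof}

For $u\in U$ let $P_u$ be obtained from $P$ by inverting the elements that are
units at $u$. It defines a toric chart near $u$. Put $Q_u=P_u/P_u^\times$ and
$A=\OO_{U,u}$. For ideals $K\subset K'$ of $P_u$, (T1) gives
\begin{equation}\label{EqGr}
K'A/KA=A\otimes_{\ZZ[P_u]}\bigl(\ZZ[K']/\ZZ[K]\bigr).
\end{equation}
We write powers of monoid ideals multiplicatively. If $Q$ is a monoid without
nontrivial units and $\pp=Q\setminus\{0\}$, the \emph{Hilbert series} of $Q$ is
$\sum_l\#(\pp^l\setminus\pp^{l+1})\,t^l$.

\begin{lem}\label{LemHS}
The polynomial $h_u$ is the numerator, in lowest terms, of the Hilbert series of
$Q_u$. Monomials lifting distinct irreducible elements of $Q_u$ are independent
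at $u$.
\end{lem}

\begin{proof}
Let $\pp=P_u\setminus P_u^\times$. By (T2) and faithful flatness, $A/\pp A$ is
regular. By \eqref{EqGr}, $\pp^lA/\pp^{l+1}A$ is free over $A/\pp A$, with basis
indexed by $(\pp^l\setminus\pp^{l+1})/P_u^\times$. So $A$ is normally flat along
the regular center $\pp A$. By \cite[Chapter II]{Hi}, $\gr_{\mm_u}A$ is then a
polynomial ring over $\gr_{\pp A}A\otimes A/\mm_u$ in variables of degree one.
Both assertions follow.
\end{proof}

\section{Lattices and the Hilbert--Samuel function.}\label{SecLat}

For a subgroup $L\subset\ZZ^n$ let $Q(L)$ be the image of $\NN^n$ in $\ZZ^n/L$.
Call $L$ \emph{positive} if $L\cap\NN^n=0$. Then $L$ is orthogonal to a vector
with positive integer entries, so each class modulo $L$ meets $\NN^n$ in a
finite set.

Order $\ZZ^n$ first by the degree $|\gamma|$ and then lexicographically. For $L$
positive, $\gamma\in\NN^n$ is \emph{standard} if it is the largest vector of
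$\NN^n$ in its class. The Hilbert series of $Q(L)$ counts standard vectors by
degree. In lowest terms it is $h_L(t)/(1-t)^{d}$, where
$d=\dim\mathbb{C}[Q(L)]=n-\rk L$.

A positive $L$ is \emph{minimal} if the basis vectors $e_1,\dots,e_n$ are
standard. Equivalently, they give distinct irreducible elements of $Q(L)$. Every
monoid without nontrivial units is $Q(L)$ for a minimal $L$.

\begin{defn}\label{DefPairs}
Let $L$ be minimal. The nonstandard vectors form an ideal $\mathfrak N$ of
$\NN^n$. Let $\alpha_i$ be its minimal generators, $d_i=|\alpha_i|$, and
$\beta_i$ the standard vector in the class of $\alpha_i$. A set $C\subset[n]$ is
\emph{equimultiple} if $|(\alpha_i)_C|\ge d_i$ and $|(\beta_i)_C|\ge d_i$ for all
$i$.
\end{defn}

Note that $|\beta_i|\ge d_i\ge2$. The supports of $\alpha_i$ and $\beta_i$ are
disjoint, since otherwise some $\alpha_i-e_j$ would be nonstandard.

\begin{prop}\label{PropLat}
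Let $L$ be minimal and $C\subset[n]$.
\begin{enumerate}
\item Suppose that $C$ is equimultiple, and let $\qq\subset Q(L)$ be the ideal
generated by the $e_j$ with $j\in C$. The complement of $\qq$ is a face $F$,
freely generated by the other $e_j$. The set $\qq^l\setminus\qq^{l+1}$ is the
disjoint union of the translates $\gamma+F$, with $\gamma$ standard of degree $l$
and supported in $C$. Moreover $L_C$ is minimal and $h_{L_C}=h_L$.
\item If $L_C$ is positive and $C$ is not equimultiple, then $h_{L_C}<h_L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\alpha_i$ are supported in $C$, so whether $\gamma$ is standard depends
only on $\gamma_C$. Repeated replacement of some $\alpha_i$ by $\beta_i$ takes any
$\gamma$ to the standard vector of its class and never lowers $|\gamma_C|$. Hence
the class of a standard $\gamma$ is in $\qq^l$ if and only if $|\gamma_C|\ge l$.
This gives the decomposition. The map $Q(L)\to Q(L_C)$ is the quotient by $F$, so
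its fibers are exactly the translates $\gamma+F$. Thus $L_C$ is minimal, and the
two Hilbert series differ by the factor $(1-t)^{n-\#C}$.

(2) The scheme $Y=\Spec\mathbb{C}[Q(L)]\subset\mathbb{C}^n$ has pure dimension
$d$. Since $L_C$ is positive, $Y$ contains the point with coordinates $0$ in $C$
and $1$ elsewhere. Act on it by a one-parameter group with positive weights
orthogonal to $L$. We get points $q\in Y$ arbitrarily near $0$ whose vanishing
coordinates are exactly those in $C$. By Lemma~\ref{LemHS}, $h_q=h_{L_C}$.

Put $f_i=x^{\alpha_i}-x^{\beta_i}$ and fix $l$. For each $\gamma\in\mathfrak N$ of
degree at most $l$, choose $i$ with $\gamma-\alpha_i\in\NN^n$ and put
$g_\gamma=(x-q)^{\gamma-\alpha_i}f_i$. Consider the square matrix of the
coefficients of $(x-q)^{\gamma'}$ in $g_\gamma$, with
$\gamma,\gamma'\in\mathfrak N$ of degree at most $l$. It is unitriangular for
$q=0$, hence invertible for $q$ near $0$. Therefore the standard monomials in
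$x-q$ of degree at most $l$ span $\OO_{Y,q}/\mm_q^{l+1}$. So
$h_{L_C}/(1-t)^{d+1}\le h_L/(1-t)^{d+1}$ coefficientwise, and $h_{L_C}\le h_L$.

Suppose that equality holds. Then these monomials are a basis. Take $l=d_i-1$.
The Taylor expansion of $f_i$ at $q$ involves only divisors of $(x-q)^{\alpha_i}$
and $(x-q)^{\beta_i}$, and those of degree less than $d_i$ are standard. So $f_i$
has order at least $d_i$ at $q$. For $j$ in the support of $\alpha_i$, the
coefficient of $(x-q)^{\alpha_i-e_j}$ is $\alpha_{ij}q_j$, whence $j\in C$. Thus
$x^{\alpha_i}$, and then also $x^{\beta_i}$, has order at least $d_i$ at $q$. This
says that $C$ is equimultiple, a contradiction.
\end{proof}

The next lemma also follows from \cite{Ma}.

\begin{lem}\label{LemDCC}
There is no infinite strictly decreasing sequence of polynomials $h_L$ with $n$
bounded.
\end{lem}

\begin{proof}
Suppose there is one. Passing to a subsequence, we may assume that $n$ and $d$
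are constant and that the ideals $\mathfrak N_k$ stabilize in each degree. Their
limit $\mathfrak N$ is finitely generated, so $\mathfrak N\subset\mathfrak N_k$
for large $k$. For such $k$ the Hilbert series is coefficientwise at most the
limit series. But a strictly decreasing sequence stays strictly above its limit.
\end{proof}

\section{Combinatorial resolution.}\label{SecComb}

A \emph{combinatorial sequence} is a sequence of blowing-ups
\[
\Sigma:\qquad \Af^n_\ZZ=V_0\leftarrow V_1\leftarrow\cdots\leftarrow V_r
\]
whose centers are disjoint, possibly empty, unions of orbit closures $Z_\tau$,
with $\tau$ a nonzero cone of the current fan. We identify a cone with its set of
rays. A \emph{final cone} is a cone of the fan of $V_r$.

Each ray $\rho$ has a primitive vector $\omega_\rho\in\NN^n$. We also give it a
label $\ell_\rho$, equal to $0$ for the rays of $V_0$. For a cone $\tau$ put
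\[
\omega(\tau)=\sum_{\rho\in\tau}\omega_\rho,\qquad
\ell(\tau)=1+\sum_{\rho\in\tau}\ell_\rho,\qquad
w(\tau)=\omega(\tau)/\ell(\tau).
\]
Blowing up $Z_\tau$ creates a ray with vector $\omega(\tau)$ and label
$\ell(\tau)$. If $\tau$ is a single ray, the new ray replaces it. We call
$w(\tau)$ the \emph{weight} of $\tau$, and the support of this vector the
\emph{support} of $\tau$. The \emph{weights of $\Sigma$} are those of the cones
that it blows up.

By induction $w(\tau)\in[0,1]^n$. If we divide the pullback of $x^\gamma$ by the
$c$-th power of the exceptional ideal at each step, the result has order
$\omega_\rho\cdot\gamma-c\ell_\rho$ along the divisor $\rho$. Hence
\begin{equation}\label{EqOrd}
\text{its order along $Z_\tau$ is at least $c$}
\iff w(\tau)\cdot\gamma\ge c .
\end{equation}

\begin{defn}
Let $\Delta\subset\QQ_{\ge0}^n$ be finite and nonempty. A cone $\tau$ is
\emph{singular} if $w(\tau)\cdot\delta\ge1$ for all $\delta\in\Delta$. A sequence
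is \emph{permissible} if it blows up only singular cones. It \emph{resolves}
$\Delta$ if moreover no final cone is singular.
\end{defn}

In a permissible sequence $\omega_\rho\cdot\delta\ge\ell_\rho$ for all rays and
all $\delta\in\Delta$, so a cone with a singular face is singular. Each
blowing-up maps a singular $Z_\tau$ into a singular orbit closure, since
$Z_\tau$ lies over the center or is a strict transform. In particular the support
$C$ of a singular cone is a singular cone of $V_0$. The map $Z_\tau\to Z_C$ is
surjective.

We use the following result of characteristic zero.

\begin{thm}\label{ThZero}\cite[Theorem 3.69]{Ko}
Let $b\ge1$. To every nonzero ideal $J$ on a smooth complex variety one can
assign, compatibly with isomorphisms, a finite sequence of blowing-ups with
nonempty smooth centers as follows. At each step the center lies in the locus
where the ideal has order at least $b$, and the pullback of the ideal is divided
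by the $b$-th power of the exceptional ideal. The last ideal has order less than
$b$ everywhere.
\end{thm}

\begin{defn}\label{DefDep}
Let $\Omega\subset\QQ^n_{\ge0}$. A vector $w\in\QQ^n_{\ge0}$ \emph{depends on}
$\Omega$ if, for all $j\in[n]$ and $\gamma\in\NN^n$,
\[
\bigl(v\cdot\gamma\ge v_j\text{ for all }v\in\Omega\bigr)
\ \Longrightarrow\ w\cdot\gamma\ge w_j .
\]
The set $\Omega$ is \emph{$\Delta$-stable} if, for every permissible sequence
whose weights depend on $\Omega$, the weights of the minimal singular final cones
belong to $\Omega$.
\end{defn}

A vector that depends on a set depends on every larger set. So intersections of
stable sets are stable. For a permissible $\Sigma$ let
$\Omega=\Omega(\Delta,\Sigma)$ be the smallest stable set containing the weights
of $\Sigma$. The set of all $w$ with $w\cdot\delta\ge1$ for every
$\delta\in\Delta$ is stable, so it contains $\Omega$. Therefore the ideal
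\[
J_b=\bigl(x^\gamma\mid v\cdot\gamma\ge b\text{ for all }v\in\Omega\bigr)
\subset\mathbb{C}[x_1,\dots,x_n]
\]
is nonzero. By \eqref{EqOrd}, its successive transforms have order at least $b$
along the centers of $\Sigma$. Let $\Sigma_b$ be $\Sigma$ followed by the sequence
that Theorem~\ref{ThZero} assigns to the last transform of $J_b$. The torus
preserves the added centers, so $\Sigma_b$ is a combinatorial sequence. It is
determined by $\Sigma$, $\Omega$ and $b$.

\begin{prop}\label{PropPlus}
The weights of $\Sigma_b$ depend on $\Omega$. For some $b$ the sequence
$\Sigma_b$ is permissible. Whenever it is permissible, it resolves $\Delta$.
\end{prop}

\begin{proof}
Suppose that $v\cdot\gamma\ge v_j$ for all $v\in\Omega$, and let $w$ be a weight
of $\Sigma_b$. We must show $w\cdot\gamma\ge w_j$, and may assume $\gamma_j=0$.
The additive group acts on $\mathbb{C}^n$ by $x_j\mapsto x_j+sx^\gamma$, fixing
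the other coordinates. It preserves the monomial valuation of weight $v$ for each
$v\in\Omega$, and hence $J_b$. Each component of a center of $\Sigma$ is the
center of one of these valuations, so the action lifts along $\Sigma$.

By Theorem~\ref{ThZero} the action preserves the remaining centers of $\Sigma_b$.
The group is connected, so it preserves each of their components $Z_\tau$. It
therefore preserves the order along $Z_\tau$, which is the monomial valuation of
weight $\omega(\tau)$. So $x_j+x^\gamma$ has value $w_j$ for the weight $w$, that
is, $w\cdot\gamma\ge w_j$.

If $b\Delta\subset\NN^n$, then $x^{b\delta}\in J_b$ for all $\delta\in\Delta$, and
$\Sigma_b$ is permissible by \eqref{EqOrd}.

Finally, suppose that $\Sigma_b$ is permissible and has a minimal singular final
cone $\tau$. Stability gives $w(\tau)\in\Omega$. By \eqref{EqOrd} the last
transform of $J_b$ has order at least $b$ along $Z_\tau$, contrary to
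Theorem~\ref{ThZero}.
\end{proof}

Put $\Sigma^+=\Sigma_b$ for the least $b$ such that $\Sigma_b$ is permissible.
This construction commutes with permutations of the coordinates.

For $C\subset[n]$, restricting the fans of $\Sigma$ to the face
$\mathbb{R}^C_{\ge0}$ gives a sequence $\Sigma_C$, permissible for $\Delta_C$.
Over the open set where the coordinates outside $C$ are invertible, $\Sigma$ is
the product of $\Sigma_C$ with a torus.

\begin{alg}\label{AlgRes}
Start with the empty sequence. While the current sequence $\Sigma$ has a singular
final cone, perform the following \emph{round}.
\begin{enumerate}
\item Let $\CC$ be the set of minimal supports of singular final cones. For
$j\ge1$ let $\TT_j$ consist of the cones blown up in the $j$-th step that
$(\Sigma_C)^+$ adds to $\Sigma_C$, for all $C\in\CC$.
\item For $j=1,2,\dots$, and for each $j$ for $m=\#\TT_j,\dots,2,1$, blow up the
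union of the intersections of $m$ distinct $Z_\tau$ with $\tau\in\TT_j$.
\end{enumerate}
The resulting sequence is $\Res(\Delta)$.
\end{alg}

Let us check that $\Res(\Delta)$ is defined and resolves $\Delta$. By minimality,
the cones contributed by $C$ have support exactly $C$. Those contributed to one
$\TT_j$ have disjoint orbit closures. So no cone inside a face $C\in\CC$ contains
two members of $\TT_j$.

Suppose that at the start of step $m$ no cone contains more than $m$ members of
$\TT_j$. Then the center is a disjoint union of singular orbit closures. For
$m\ge2$ the step removes all cones containing $m$ members, creates no such cone,
and leaves the faces $C\in\CC$ unchanged. For $m=1$ it performs on each of these
faces the $j$-th added step of $(\Sigma_C)^+$.

After the round, the support of every singular final cone strictly contains a
member of $\CC$. So there are at most $n$ rounds. We index each blowing-up by its
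round and by $(j,m)$, and assign the empty center to unused indices.

\section{Basic objects and their presentations.}\label{SecBasic}

\begin{defn}
A \emph{basic object} $\BB=(X,h,\GG)$ consists of a scheme $X$, a polynomial $h$
and a finite list $\GG$ of pairs $(G,c)$, where $G$ is a coherent ideal and
$c\ge1$ is an integer. Put
\[
\Sing\BB=\{\xi\in X\mid h_\xi=h,\ G_\xi\subset\mm_\xi^c
\text{ for all }(G,c)\in\GG\}.
\]
Its transform by a blowing-up $X'\to X$ with exceptional divisor $Y$ keeps $h$ and
replaces each $G$ by $I(Y)^{-c}G\OO_{X'}$, provided these are ideals.

The object is \emph{toric} if
\begin{itemize}
\item $h_\xi\le h$ for all $\xi\in X$;
\item $X$ is covered by charts in which each $G$ is generated by a nonempty set
of monomials;
\item either $h\ne1$ and every $c$ is $1$, or $h=1$ and $\GG\neq\emptyset$.
\end{itemize}
Such a chart $U\to Y_P$ is \emph{adapted} if $P/P^\times=Q(L)$ with $L$ minimal
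and $h_L=h$.
\end{defn}

By Lemma~\ref{LemHS}, a chart as above becomes adapted near any point $u$ with
$h_u=h$ when $P$ is replaced by $P_u$.

Given $x:U\to\Af^n_\ZZ$, a combinatorial sequence \emph{induces} blowing-ups
$U=U_0\leftarrow\cdots\leftarrow U_r$. Here $U_i$ is closed in
$U\times_{\Af^n}V_i$, and the center in $U_i$ is the preimage of the center in
$V_i$. For a final cone $\tau$ let $U_\tau\subset U_r$ be the preimage of
$Z_\tau$.

\begin{defn}\label{DefPres}
A \emph{presentation} of a basic object $\BB$ on $U$ is a pair $(x,\Delta)$ such
that, for every permissible sequence, the transform $\BB_r$ is defined and:
\begin{itemize}
\item[(P1)] $\Sing\BB_r$ is the union of the $U_\tau$ with $\tau$ singular;
\item[(P2)] for $\tau$ singular, $U_\tau$ is regular and equal to
$U\times_{\Af^n}Z_\tau$, and $U_r$ is normally flat along it;
\item[(P3)] at each point of $\Sing\BB_r$, the equations of the invariant prime
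divisors of $V_r$ through its image are independent.
\end{itemize}
\end{defn}

Presentations restrict to localizations. If the $x_j$ with $j\notin C$ are units,
then $(x_C,\Delta_C)$ is again a presentation: multiply the sequences by
$\Af^{[n]\setminus C}$.

By (P2) and (P3), at each point of a singular $U_\tau$ the vanishing equations of
divisors $\rho\notin\tau$ are part of a regular system of parameters of $U_\tau$.
In particular the generic points of $U_\tau$ map to the open orbit of $Z_\tau$.

Take an adapted chart of a toric basic object. Let $a_1,\dots,a_n\in P$ lift the
irreducible elements of $Q(L)$, and let $x_1,\dots,x_n$ be the corresponding
monomials. Let $\Delta$ consist of the vectors $\alpha_i/d_i$ and $\beta_i/d_i$ of
Definition~\ref{DefPairs}, and of the vectors $\gamma/c$, where $x^\gamma$ runs
over a finite set of generators of $G$ and $(G,c)\in\GG$. Then $\Delta$ is
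nonempty.

\begin{prop}\label{PropPres}
The pair $(x,\Delta)$ is a presentation of the pullback of $\BB$ to $U$. For every
permissible sequence, $U_r$ is covered by toric charts whose monoids are generated
by $P^\times$ and the $n$ coordinates of an affine chart of $V_r$. On $U_r$ we
have $h_\xi\le h$, and the conclusion of (P3) holds wherever $h_\xi=h$.
\end{prop}

\begin{proof}
For a maximal final cone $\sigma$, let $P_\sigma\subset P^\gp$ be generated by
$P^\times$ and the image of $\sigma^\vee\cap\ZZ^n$ under $e_j\mapsto a_j$. By
Lemma~\ref{LemStable} and induction, the part of $U_r$ over the affine chart
$V_\sigma$ is the toric chart $U\times_{Y_P}Y_{P_\sigma}$.

List all rays that occur in the sequence, with their labels, as
$(\omega_k,\ell_k)$, $k\in[n']$, starting with $(e_1,0),\dots,(e_n,0)$. Put
\[
L'=\{(\omega_k\cdot\gamma)_k\mid\gamma\in L\},\quad
\alpha_i'=(\omega_k\cdot\alpha_i-d_i\ell_k)_k,\quad
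\beta_i'=(\omega_k\cdot\beta_i-d_i\ell_k)_k .
\]
Projection to the first $n$ entries maps $L'$ isomorphically onto $L$, so $L'$ is
positive. Permissibility gives $\beta_i'\in\NN^{n'}$. Since weights lie in
$[0,1]^n$, it also gives $\alpha_i'=(\alpha_i,0)$. Hence $\beta_i'>\alpha_i'$, and
$\beta_i'-\alpha_i'\in L'$.

It follows that a vector is nonstandard for $L'$ whenever its first $n$ entries
are nonstandard for $L$. Two vectors congruent modulo $L'$ whose first $n$ entries
are standard are equal, so all such vectors are standard. Thus $L'$ is minimal,
$h_{L'}=h$, and the vectors of Definition~\ref{DefPairs} for $L'$ are
$\alpha_i',\beta_i'$. A final cone $\tau\subset[n']$ is equimultiple for $L'$
exactly when
\begin{equation}\label{EqEqui}
w(\tau)\cdot\alpha_i\ge d_i\quad\text{and}\quad w(\tau)\cdot\beta_i\ge d_i
\quad\text{for all }i .
\end{equation}

The rays of $\sigma$ form a basis of the lattice, so
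$P_\sigma/P^\times=Q(L'_\sigma)$. If $\xi\in U_r$ maps to the open orbit of
$Z_\tau$, then $Q_\xi=Q(L'_\tau)$ and $L'_\tau$ is positive. By Lemma~\ref{LemHS}
and Proposition~\ref{PropLat}, $h_\xi\le h$, with equality exactly when
\eqref{EqEqui} holds. In that case $L'_\tau$ is minimal, so the coordinates
vanishing at $\xi$ are independent. This gives (P3).

The transform of a generator $x^\gamma$ of $G$ is a monomial in the coordinates of
$V_\sigma$. It lies in $\mm_\xi^c$ if and only if $w(\tau)\cdot\gamma\ge c$. This
follows from \eqref{EqOrd}, because either $c=1$, or $U_r$ is regular and the
vanishing coordinates are independent. So (P1) holds.

For (P2), let $\tau\subset\sigma$ be singular and let $\qq\subset P_\sigma$ be the
ideal generated by the coordinates in $\tau$. The decomposition in
Proposition~\ref{PropLat}(1) for $(L',\tau)$ passes to $Q(L'_\sigma)$ and lifts to
$P_\sigma$. So the complement of $\qq$ is
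$F=P^\times\oplus\NN^{\sigma\setminus\tau}$, and each $\qq^l\setminus\qq^{l+1}$ is
a disjoint union of translates of $F$. By \eqref{EqGr} this gives normal flatness.

The description of $F$ says that the preimage of $Z_\tau$ in
$Y_{P_\sigma}\subset V_\sigma\times Y_{P^\times}$ is the whole of
$(Z_\tau\cap V_\sigma)\times Y_{P^\times}$. Since $Y_P$ is closed in
$\Af^n\times Y_{P^\times}$, base change gives $U_\tau=U\times_{\Af^n}Z_\tau$.

Finally let $A$ be the local ring of $U_r$ at a point of $U_\tau$, and $\pp$ the
maximal ideal of its monoid. By \eqref{EqGr} and the description of $F$, the
$\pp$-adic graded ring of $A/\qq A$ is a polynomial ring over the regular ring
$A/\pp A$. Hence $A/\qq A$ is regular.
\end{proof}

\section{Resolution of basic objects.}\label{SecRes}

We now compare different presentations, first over a closed point.

\begin{lem}\label{LemKey}
Let $(x,\Delta)$ and $(y,\Delta')$ be presentations of one basic object on
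$U=\Spec A$, where $(A,\mm)$ is local and all $x_j,y_j$ lie in $\mm$. Let
$\Sigma,\Sigma'$ be permissible for $\Delta,\Delta'$ respectively and induce the
same sequence on $U$. Suppose that the final singular locus is nonempty and lies
over the closed point. Then, after renumbering $y$, the sequences $\Sigma^+$ and
$\Sigma'^+$ are equal and induce the same sequence on $U$.
\end{lem}

\begin{proof}
\emph{Step 1: a common ambient scheme.}
Let $C$ be the support of a singular final cone of $\Sigma$. By (P2), $A/(x_C)$ is
regular and its spectrum lies in the image of the final singular locus. So
$(x_C)=\mm$. By (P3), $x$ is a minimal system of generators of $\mm$. The same is
true of $y$, so both have $n$ elements.

By Cohen's theorem $\widehat A$ is a quotient of a regular local ring $R$ of
dimension $n$. Lift $x$ and $y$ to regular systems of parameters of $R$, denoted
by the same letters. A nonzero $g\in R$ is a finite sum
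$\sum\epsilon_\gamma x^\gamma$ with unit coefficients and a uniquely determined
set of exponents, none dominating another. For $w\in\QQ^n_{\ge0}$ the monomial
valuation $\nu^x_w(g)$ is the minimum of $w\cdot\gamma$ over these exponents; see
\cite[\S2.1]{CP}. Define $\nu^y_w$ likewise, and put
\[
\Omega^\circ=\{w\mid\nu^x_w=\nu^y_w\}.
\]
Here we have renumbered $y$ so that $e_j$ is an exponent of $y_j$ for every $j$.
This is possible because the matrix of linear terms is invertible.

A combinatorial sequence $\Theta$ induces through $x$ a sequence $\Theta^x$ of
blowing-ups of $N=\Spec R$. The preimage $N^x_\tau=N\times_{\Af^n}Z_\tau$ of an
orbit closure is regular and irreducible, and the order along it is
$\nu^x_{\omega(\tau)}$. We use the same notation for $y$.

For a singular cone $C$ of $V_0$, the surjection $R/(x_C)\to\widehat A/(x_C)$ is
an isomorphism, since both rings are regular of the same embedding dimension. If
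$\Theta$ is permissible and $\tau$ is singular, (P2) therefore gives
$N^x_\tau=U_\tau\otimes_A\widehat A$. Thus $\Theta^x$ has the same centers as the
sequence induced on $\Spec\widehat A\subset N$. In particular $\Theta^x$ and the
sequence induced on $U$ determine each other.

\emph{Step 2: two facts about valuations.}

(a) \emph{If $\nu^x_w=\nu^y_{w'}$, then $w=w'$.} Indeed
$w'_j=\nu^x_w(y_j)\le w_j$. The inverse matrix gives likewise
$w_j\le w'_{\pi(j)}$ for a permutation $\pi$. Summing over $j$ forces equality.

(b) \emph{If $w$ depends on $\Omega^\circ$, then $w\in\Omega^\circ$.} Let $\gamma$
be an exponent of $y_j$. Then $v\cdot\gamma\ge v_j$ for all $v\in\Omega^\circ$, so
$w\cdot\gamma\ge w_j$. Thus $\nu^x_w(y_j)\ge w_j$ for all $j$, and
$\nu^x_w\ge\nu^y_w$ on $R$. The opposite inequality follows by symmetry.

\emph{Step 3: comparison of sequences.}
Suppose $\Theta^x=\Theta^y$ and $N^x_\tau=N^y_{\tau'}$ for final cones
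$\tau,\tau'$. By (a), $\omega(\tau)=\omega(\tau')$. Hence $\tau=\tau'$ and
$w(\tau)\in\Omega^\circ$. Since $\Sigma^x=\Sigma'^y$, applying this successively
to the components of the centers shows that $\Sigma=\Sigma'$ and that its weights
lie in $\Omega^\circ$.

Now let $\Theta$ be any sequence with weights in $\Omega^\circ$. Then
$\Theta^x=\Theta^y$, because the components of the centers are the centers of the
same valuations. We claim:

(c) \emph{$\Theta$ is permissible for $\Delta$ if and only if it is permissible
for $\Delta'$. In that case the minimal singular final cones are the same for
both, and their weights lie in $\Omega^\circ$.}

Suppose first that $\Theta$ is permissible for both. Consider the final singular
locus after base change to $\widehat A$. By (P1) and Step 1, its irreducible
components are the $N^x_\tau$ with $\tau$ minimal singular for $\Delta$. They are
also the $N^y_{\tau'}$ with $\tau'$ minimal singular for $\Delta'$. The first
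observation of this step gives the second assertion. It follows that the singular
final cones are the same for $\Delta$ and $\Delta'$, and the first assertion
follows by induction on the length of $\Theta$.

\emph{Step 4: conclusion.}
Put $\Omega=\Omega(\Delta,\Sigma)$, $\Omega'=\Omega(\Delta',\Sigma)$ and
$\Xi=\Omega\cap\Omega'\cap\Omega^\circ$. The set $\Xi$ contains the weights of
$\Sigma$. Let $\Theta$ be permissible for $\Delta$ or for $\Delta'$, with weights
depending on $\Xi$. By (b) and (c), it is permissible for both, with the same
minimal singular final cones. Their weights lie in $\Omega^\circ$ by (c), and in
$\Omega$ and $\Omega'$ by stability. So $\Xi$ is stable for both $\Delta$ and
$\Delta'$, and minimality gives $\Omega=\Omega'\subset\Omega^\circ$.

The sequences $\Sigma_b$ are therefore the same for the two presentations. Their
weights lie in $\Omega^\circ$, by Proposition~\ref{PropPlus} and (b). By (c), the
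least $b$ with $\Sigma_b$ permissible is the same for both. Since
$\Sigma_b^x=\Sigma_b^y$, Step 1 finishes the proof.
\end{proof}

\begin{prop}\label{PropIndep}
If $(x,\Delta)$ and $(y,\Delta')$ are presentations of one basic object on $U$,
then $\Res(\Delta)$ and $\Res(\Delta')$ induce the same indexed sequence on $U$.
\end{prop}

\begin{proof}
Assume that the sequences agree before some round, and describe that round using
$x$. By (P1) and (P2), the image $S\subset U$ of the current singular locus is the
union of the $V(x_C)$ with $C\in\CC$. At a generic point of $V(x_C)$ exactly the
coordinates in $C$ vanish. So these points are the generic points of $S$.

At such a point $\eta$, the pair $(x_C,\Delta_C)$ is a presentation on
$\Spec\OO_{U,\eta}$. Over this local scheme the singular locus is nonempty and
lies over $\eta$. The same applies to $y$. By Lemma~\ref{LemKey}, the center
$Z_{\eta,j}$ induced by the $j$-th added step of $(\Sigma_C)^+$ is the same for
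both presentations.

Consider step $(j,m)$, assuming that the earlier steps agree. Let $\tau\in\TT_j$
have support $C$. The generic points of $U_\tau=U\times_{\Af^n}Z_\tau$ map to the
open orbit of $Z_\tau$, which is flat over $Z_C$. So they lie over generic points
of $V(x_C)$, and on no other $U_{\tau'}$ with $\tau'\in\TT_j$. Hence
$\bigcup_{\tau\in\TT_j}U_\tau$ is the closure of $\bigcup_\eta Z_{\eta,j}$. Since
each $U_\tau$ is regular, the center of the step is the set of points on $m$
irreducible components of this closure, with its reduced structure. This
description does not involve the presentation.
\end{proof}

\begin{thm}\label{ThBasic}
For every toric basic object $\BB$ there is a finite sequence of blowing-ups
$\Res(\BB)$ whose pullback to every adapted chart is induced by $\Res(\Delta)$.
Its centers are regular and lie in the successive singular loci, the successive
schemes are normally flat along them, and the final singular locus is empty.
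\end{thm}

\begin{proof}
In a chart, $h_\xi$ is constant on each of the finitely many sets
$\phi^{-1}(T_F)$. By Proposition~\ref{PropLat} it does not increase under
generization. So $\{h_\xi=h\}$ is closed in $X$. It is covered by finitely many
adapted charts, and $\Sing\BB$ is closed by (P1).

Take the sequence induced by $\Res(\Delta)$ on each of these charts, and the
trivial sequence on $X\setminus\Sing\BB$. Any two adapted charts $U,U'$ give two
adapted charts on $U\times_XU'$. By Propositions~\ref{PropPres}
and~\ref{PropIndep} the two sequences agree there. Hence the centers descend to
$X$, one after another, by faithfully flat descent. The stated properties can be
checked in the charts.
\end{proof}

\section{Embedded desingularization.}\label{SecEmb}

Let $(X,D)$ be locally toric. We keep the same letters for transforms and identify
divisors with their ideals.

\begin{alg}\label{AlgMain}
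At the start of each \emph{phase} put $h=\max h_\xi$. Call the boundary divisors
$D_1,\dots,D_s$ present at that moment \emph{old}, and those created during the
phase \emph{new}. For $A\subset[s]$ put
\[
D_A=\bigcap_{i\in A}D_i,\qquad \DD_A=\{(D_i,1)\mid i\in A\}.
\]
Run through the sets $A$ by decreasing cardinality, breaking ties
lexicographically.
\begin{enumerate}
\item If $h\ne1$, apply $\Res(X,h,\DD_A)$ for each $A$, ending with
$A=\emptyset$. Then start a new phase.
\item If $h=1$, so that $X$ is regular, do (a), (b), (c) for each nonempty $A$ and
then stop. At any moment write $D_i=M_i+N_i$, where $M_i$ is the part supported on
the new divisors. Let $H$ be the sum of the prime divisors of multiplicity at
least $2$ in $\sum_{i\in A}N_i$.
\begin{enumerate}
\item For $c$ decreasing from the maximal order of $H$ at points of $D_A$ to $1$,
apply $\Res(X,1,\DD_A\cup\{(H,c)\})$.
\item For each $i\in A$ in turn, and for $c$ decreasing from the maximal order of
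$N_i$ at points of $D_A$ to $2$, apply $\Res(X,1,\DD_A\cup\{(N_i,c)\})$.
\item For each $i\in A$ in turn, apply
$\Res(X,1,\DD_{A\setminus\{i\}}\cup\{(M_i,1)\})$.
\end{enumerate}
\end{enumerate}
\end{alg}

We say that $f:X'\to X$ \emph{preserves charts} if $X$ is covered by charts of
$(X,D)$ whose base changes to $X'$ are again toric charts. Every regular morphism
does so: (T1) is preserved by flatness and (T2) by regularity. By
Example~\ref{ExChart}(1), so does any extension of the ground field of an \'etale
locally toric variety. So does $\Spec B[P]\to\Spec\ZZ[P]$, for $B$ regular and
$P^\gp$ torsion free.

\begin{thm}\label{ThMain}
Let $(X,D)$ be locally toric. Algorithm~\ref{AlgMain} produces a finite sequence
\[
(X,D)=(X_0,D^{(0)})\leftarrow\cdots\leftarrow(X_r,D^{(r)})
\]
with the following properties.
\begin{enumerate}
\item Each center $Z_j\subset X_j$ is admissible, lies in the locus where $h_\xi$
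is maximal, and contains no good point of $(X_j,D^{(j)})$.
\item Every point of $(X_r,D^{(r)})$ is good.
\item If $f:X'\to X$ preserves charts, in particular if $f$ is regular, the
sequence of $(X',f^*D)$ is the base change of that of $(X,D)$, up to empty
blowing-ups.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The inductive conditions.} We show that during a phase $(X,D)$ stays locally
toric, $h_\xi\le h$ everywhere, and:
\begin{itemize}
\item[$(\dagger)$] at each point with $h_\xi=h$, the equations of the new divisors
through it are independent.
\end{itemize}
Assume this before one application of $\Res$. Take any chart of $(X,D)$ and
localize it at a point $u$ with $h_u=h$. If $h=1$, its coordinates $x_j$ are part
of a regular system of parameters, so $H,M_i,N_i$ are monomial near $u$. Thus the
basic object is toric, and the chart is adapted after shrinking. By
Theorem~\ref{ThBasic} the blowing-ups are combinatorial in this chart.

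By (P3), the divisor of a monomial contains a component of a center $U_\tau$ if
and only if it involves a coordinate in $\tau$. So the transforms of the $D_i$ are
monomial in the charts of Proposition~\ref{PropPres}. By $(\dagger)$ the new
divisors through $u$ are given by distinct $x_j$. Their transforms and the later
exceptional divisors are therefore, locally, pullbacks of distinct invariant
divisors. Proposition~\ref{PropPres} now gives the inductive conditions.

It also shows that the new divisors satisfy the boundary condition in the
definition of admissibility. Every center lies in $D_A$. So a center is admissible
if it meets no old divisor $D_i$ with $i\notin A$.

\emph{Phases with $h\ne1$.} Once $A$ has been treated, $D_A$ misses
$\{h_\xi=h\}$, and this persists during the phase. Since larger sets are treated
first, the centers for $A$ meet no other old divisor. They consist of nonregular
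points, so (1) holds. After $A=\emptyset$ the maximum of $h_\xi$ has dropped.

Start from a finite covering of $X$ by charts. By Proposition~\ref{PropPres}, the
number of generators of the monoids modulo units never increases. By
Lemma~\ref{LemDCC} we reach $h=1$ after finitely many phases.

\emph{The phase $h=1$.} We show by induction that once $A$ has been treated, all
points of $D_A$ are good. No center contains a good point. In (a) and (c) the sum
of the boundary divisors has a multiple component through each point of the
center, and in (b) the divisor $D_i$ is singular there. So good points stay good.
By induction the centers for $A$ miss $D_{A'}$ for $A'\supsetneq A$, and (1)
holds.

Under each blowing-up, $H$ and the $N_i$ are replaced by their strict transforms.
Their orders do not increase, as they are monomial and the centers are coordinate
subschemes. In (a), $H$ has order exactly $c$ along each center, so its transform
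in the basic object is its strict transform. The same holds for $N_i$ in (b).
Hence after (a) and (b), $H$ misses $D_A$ and each $N_i$ with $i\in A$ has order
at most $1$ on $D_A$. From then on, at each point of $D_A$, the new divisors and
the $N_i$ ($i\in A$) through it are given by distinct coordinates of a chart.

In (c), the ideals of the basic object do not involve the coordinate of $N_i$.
Omitting that coordinate gives another adapted chart, by
Example~\ref{ExChart}(2). The blowing-ups are combinatorial in that chart too, so
no component of a center lies in $N_i$. Thus $N_i$ is replaced by $\pi^*N_i$, and
$M_i$ by $\pi^*M_i-Y$, which is its transform in the basic object. At the end
$M_i$ misses $D_A$. This persists, because the later centers for $A$ lie in $D_A$,
where $D_i=N_i$ is regular.

After (c), $D_i=N_i$ near $D_A$ for all $i\in A$. So a point of $D_A$ on no other
old divisor is good, and the remaining points of $D_A$ are good by induction.
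Points on no old divisor are good by $(\dagger)$. This proves (2).

\emph{Functoriality.} Use a covering by charts that $f$ preserves. Corresponding
points have the same monoid $Q_u$, hence the same $h_u$. The divisors $H,M_i,N_i$
and their orders are determined by the exponents of the boundary in the chart. So
corresponding basic objects have presentations with the same $\Delta$. By
Lemma~\ref{LemStable} and Theorem~\ref{ThBasic}, the blowing-ups of $X'$ are the
base changes of those of $X$, and the induced morphisms again preserve charts. A
value of $h$ or $c$, or a set $A$, that occurs for $X$ and not for $X'$ gives a
basic object with empty singular locus on $X'$. This proves (3).
\end{proof}

\begin{thm}\label{ThEmb}
{\bf Functorial embedded desingularization.}

Let $W$ be a regular noetherian scheme with an ordered simple normal crossing
boundary $E$. Let $X\subset W$ be a closed subscheme such that $E|_X$ is a
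boundary and $(X,E|_X)$ is locally toric. There is a sequence of blowing-ups
\[
(W,E)=(W_0,E^{(0)})\leftarrow\cdots\leftarrow(W_r,E^{(r)}),
\]
with centers $Z_j$ and strict transforms $X_j\subset W_j$, such that:
\begin{enumerate}
\item $Z_j$ is regular, lies in $X_j$ and has normal crossings with $E^{(j)}$, and
$X_j$ is normally flat along $Z_j$.
\item $Z_j$ contains no point where $X_j$ is regular and transversal to
$E^{(j)}$. In particular $W_r\to W$ is an isomorphism over all such points of $X$.
If $X_j$ is not regular, $Z_j$ lies in its singular locus.
\item $X_r$ is regular and transversal to $E^{(r)}$.
\item The schemes $X_j$ and the centers $Z_j$ depend only on $(X,E|_X)$. Up to
empty blowing-ups, they commute with regular morphisms and with all other
morphisms that preserve charts.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{ThMain} to $D=E|_X$ and blow up the same centers in $W$.
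Suppose that $W_j$ is regular, $E^{(j)}$ has simple normal crossings and
$E^{(j)}|_{X_j}=D^{(j)}$. At a point of $Z_j$, complete the equations of the
divisors that locally contain $Z_j$ to a minimal system of generators of its ideal
in $W_j$. By admissibility, adding the equations of the other divisors through the
point gives part of a regular system of parameters. So $Z_j$ has normal crossings
with $E^{(j)}$.

The strict transform of $X_j$ is its blowing-up along $Z_j$, and the transform of
the boundary restricts to $D^{(j+1)}$. So the assumptions pass to $j+1$. A point
of $X_j$ is good exactly when $X_j$ is regular and transversal to $E^{(j)}$ there.
All assertions now follow from Theorem~\ref{ThMain}.
\end{proof}

For a toric embedding with its full toric boundary, (2) and (3) contain the
conclusions of \cite[Theorem 6.4]{BE}. Our centers lie in $X_j$, whereas those of
\cite{BE} are orbit closures of the ambient variety. One may also take
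$E=\emptyset$ and preserve the whole regular locus of $X$. By (4), every
automorphism of $X$ and every action of a smooth algebraic group on $X$ then lifts
to all the $X_j$.

\begin{rem}
We also obtain a functorial log-resolution of any ideal $I\subset\OO_X$ that is
generated by a nonempty set of monomials in each member of a covering by charts of
$(X,D)$. The proof of Theorem~\ref{ThMain} shows that $I\OO_{X_r}$ is of the same
kind. Apply $\Res(X_r,1,\{(I\OO_{X_r},1)\})$, counting all boundary divisors as
new.

We do not claim a functorial principalization of the ideal of $X$ in $W$, nor a
resolution of schemes defined by arbitrary binomial ideals. Our construction is
canonical, but we give no procedure for computing the sets
$\Omega(\Delta,\Sigma)$.
\end{rem}

\begin{exmp}
Let $X=\{u^p=v^{pa}z\}\subset\Af^3$ over any field, with $p$ prime, $a\ge1$ and
$E=\emptyset$. Then $h=1+t+\dots+t^{p-1}$ and
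\[
\Delta=\{(1,0,0),\ (0,a,1/p)\}.
\]
The only minimal singular cone is $C=\{1,2\}$, and $\Delta_C=\{(1,0),(0,a)\}$. For
$\Delta_C$ there is a single singular cone at each of $a$ successive steps. So the
algorithm blows up the line $u=v=0$, and then the corresponding line in the
$v$-chart, $a$ times in all. It ends with the regular surface $u^p=z$, transversal
to the exceptional divisor $v=0$.

The origin is never a center, although it is the point where $v^{pa}z$ has the
highest order. In characteristic $p$ this is forced by functoriality, because the
automorphisms $(u,v,z)\mapsto(u+sv^a,v,z+s^p)$ move the origin.
\end{exmp}

\end{document}
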